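# Dense divergences of the density of states and a nowhere analytic Lyapunov exponent in one-dimensional chains with slowly varying period

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the potential $V\cos(\pi\alpha j^\nu)$ with $0<\nu<1$, the Lyapunov exponent was recently found to be non-analytic at two energies inside the localized phase. We prove that for $1<\nu<2$ the singular energies are dense. For every $V>0$, the density of states is unbounded on every subinterval of the gapless spectrum, and the Lyapunov exponent is not Hölder continuous of any order above $1/2$ on any such interval. At the band center we obtain a Dyson singularity, although the potential is deterministic. The fraction of states in $[-E,E]$ is asymptotic to $A/\ln^2E$, and we determine $A$ for all $V$. At the self-dual point $A=8G^2/21\zeta(3)$, where $G$ is Catalan's constant.

## I. INTRODUCTION

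The Lyapunov exponent $\gamma(E)$ is the inverse localization length of a chain, and its singularities are commonly read as mobility edges. Hu, Gong, Guo and Lin [1] pointed out that singularities also occur where $\gamma>0$. For $V\cos(\pi\alpha j^\nu)$ with $0<\nu<1$, unit hopping and $V>2$, they found numerically that $\gamma$ is non-analytic at $E=\pm(V-2)$, where the density of states (DOS) diverges. In that range of $\nu$ the potential is locally constant [2,3]. The DOS is then that of a rectangular lattice, and the four van Hove energies $\pm2\pm V$ are the only singularities.

How much more singular can the localized phase of this family be? For $1<\nu<2$ the slowly varying quantity is the period of the potential [4,5]. Thouless [5] argued that the states are then localized except at the band center, where $\gamma$ vanishes very slowly at weak coupling. Krüger [6] related $\gamma$ to a frequency average of Aubry-André-Harper (AAH) exponents. Irregular exponents are known for binary disorder [7] and for the AAH model at a fixed Liouville frequency [8]. These results do not decide the present case, because the frequency average fills every gap and could smooth out the singularities.

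We show that it does not. For every coupling, (I) the DOS diverges on a dense set and $\gamma$ is nowhere analytic on the spectrum, and (II) the band center carries a singularity of the form known for random hopping [9], with an exactly computable amplitude. Result (I) builds on the semiclassical theory of the AAH model near a rational frequency [10], of which we prove the parts we need. The new ingredient is a dense family of Landau levels that are stationary in the frequency. Result (II) combines the chiral gauge [11] and the monomer-dimer expansion [12] with matching variational bounds.

Section II defines the model and states the theorems. Sections III and IV prove them, and Sec. V concludes.

## II. MODEL WITH SLOWLY VARYING PERIOD

### A. Lyapunov exponent, DOS, and frequency average

We study
$$
(H\psi)_j=\psi_{j+1}+\psi_{j-1}+V\cos(\pi\alpha j^\nu)\psi_j ,\qquad 1\le j\le L, \tag{1}
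$$
with $V=2\lambda>0$, $\alpha\neq0$ and $1<\nu<2$. As in Ref. [1], an energy is called localized when $\gamma>0$.

Let $U$ be the shift on $\ell^2(\mathbb Z)$ and $W$ multiplication by $e^{i(\theta+2\pi\beta j)}$, so that $UW=e^{2\pi i\beta}WU$. The AAH operator is
$$
H_{\beta,\theta}=U+U^*+\lambda(W+W^*).
$$
Its DOS measure $\mu_\beta$ is the spectral measure of one site, averaged over $\theta$. By the Thouless formula, its phase-averaged Lyapunov exponent is $\gamma_\beta(E)=\int\ln|E-E'|\,d\mu_\beta(E')\ge0$. The DOS measure and exponent of Eq. (1) are
$$
\mu=\int_0^1\mu_\beta\,d\beta,\qquad \gamma(E)=\int\ln|E-E'|\,d\mu(E')=\int_0^1\gamma_\beta(E)\,d\beta . \tag{2}
$$

We recall the reason (compare Ref. [6]). For $F(j)=\alpha j^\nu/2$ and fixed $k$, we have $F(j+k)=F(j)+kF'(j)+o(1)$. The pairs $(F(j),F'(j))$ are equidistributed modulo 1, by the theorems of Fejér and van der Corput. Hence all moments of the eigenvalue distribution converge to those of $\mu$. The entries of the transfer matrix $\mathbf T_L$ are, up to sign, characteristic polynomials of the chain with at most two end sites removed. Since $E'\mapsto\ln|\cdot-E'|$ is continuous into $L^2_{\rm loc}$, it follows that $L^{-1}\ln\|\mathbf T_L\|\to\gamma$ in $L^2_{\rm loc}(\mathbb R)$.

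The support of $\mu$ is $\Sigma=[-2-V,2+V]$, because $\mu_\beta\to\mu_0$ weakly as $\beta\to0$ and $\mu_0$ has this support. Each $\gamma_\beta$ is continuous [13], so $\gamma$ is continuous. Exchanging $U$ and $W$ (Aubry duality) maps $\lambda$ to $1/\lambda$, rescales energies by $\lambda$, and shifts $\gamma$ by $\ln\lambda$. In particular $\gamma\ge\ln\lambda>0$ everywhere when $V>2$. By duality, **we assume $\lambda\le1$ in all proofs.**

### B. Main results

**Theorem 1.** For every $V>0$ there is a dense $G_\delta$ set of energies $E\in\Sigma$ at which $\gamma(E)>0$ and, for all $a>1/2$,
$$
\limsup_{\tau\downarrow0}\frac{\mu((E-\tau,E+\tau))}{\tau^a}=\infty,\qquad
\limsup_{E'\to E}\frac{\gamma(E')-\gamma(E)}{|E'-E|^a}=\infty . \tag{3}
$$
Thus $\mu$ has a bounded density on no subinterval of $\Sigma$, and $\gamma$ is analytic at no point of $\Sigma$.

Let $\varphi$ be Euler's totient, $\lambda_*=\min(\lambda,1/\lambda)$ and $\mathrm{Ti}_2(x)=\sum_{k\ge0}(-1)^kx^{2k+1}/(2k+1)^2$. Define
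$$
A=\frac{16}{\pi^2}\sum_{q=2,4,6,\dots}\frac{\varphi(q)}{q^3}\,\mathrm{Ti}_2\big(\lambda_*^{q/2}\big)^2 . \tag{4}
$$

**Theorem 2.** For every $V>0$, $\gamma$ is even and $\gamma(0)=\max(0,\ln\lambda)$. As $E\downarrow0$,
$$
\mu([-E,E])=\frac{A+o(1)}{\ln^2E},\qquad \gamma(E)-\gamma(0)\le\frac{A+o(1)}{|\ln E|}. \tag{5}
$$
The second relation is an asymptotic equality outside a set of Lebesgue density zero at $0$.

For $V=2$ we have $\mathrm{Ti}_2(1)=G$, and the Euler product gives $\sum_{q\text{ even}}\varphi(q)/q^3=\zeta(2)/7\zeta(3)$. Hence $A=8G^2/21\zeta(3)$.

## III. DENSE DIVERGENCES OF THE DOS

The mechanism has two stages. Near any band edge at frequency $p/q$, we find a frequency $P/Q$ with an extremely narrow band that drifts at nonzero speed as $\beta$ changes. Detuning $\beta$ splits this band into Landau levels. For one high level the cyclotron energy compensates the drift, and the level passes through a maximum in $\beta$. A frequency window of length about $\sqrt\tau$ then feeds an energy window of length $\tau$. Since Eq. (2) averages positive measures, other frequencies cannot cancel this contribution.

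### A. Effective Hamiltonian near a rational frequency

Let $p/q$ be in lowest terms. Take unitary $q\times q$ matrices with $SZ=e^{2\pi ip/q}ZS$ and $S^q=Z^q=\sigma\in\{\pm1\}$. The Bloch matrix
$$
\mathcal M(x,\xi)=Se^{i\xi}+\lambda Ze^{ix}+\text{H.c.}
$$
satisfies Chambers' relation [14]
$$
\det(E-\mathcal M)=\Delta(E)-2\sigma(\cos q\xi+\lambda^q\cos qx), \tag{6}
$$
where $\Delta$ is a polynomial. Each of the $q$ bands has weight $1/q$. For odd $q$ the bands are disjoint [15].

The dispersion $e(x,\xi)$ of an isolated band is a monotone function of $\cos q\xi+\lambda^q\cos qx$. Choose $\sigma$ so that $e_0=e(0,0)$ is its minimum. Let $\zeta$ be the corresponding unit eigenvector, and let $e_j$, $j\ne0$, be the other eigenvalues of $\mathcal M(0,0)$. With $\epsilon=1/|\Delta'(e_0)|$, Eq. (6) becomes
$$
(e-e_0)\prod_{j\ne0}\Big(1+\frac{e-e_0}{e_0-e_j}\Big)=\epsilon Y,\qquad Y=2(1-\cos q\xi)+2\lambda^q(1-\cos qx). \tag{7}
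$$

For $\beta=p/q+h/2\pi$, substitute $\xi=-ih\partial_x$ in $\mathcal M$. This defines a bounded operator $\hat H$ on $L^2(\mathbb R;\mathbb C^q)$. Assign degree 1 to $x$ and $\xi$, and degree 2 to $h$.

We say that a function has *size* $s$ if, for some $0<r\le1$, it is a combination of eigenfunctions of $\frac12(x^2+\xi^2/r^2)$ with eigenvalues at most $s$. A monomial of degree $k$ multiplies the norm of such a function by at most $C_ks^{k/2}$, as one sees using ladder operators.

**Lemma 1.** Let $d=\min(1,\min_{j\ne0}|e_j-e_0|)$. There are formal series, graded by degree,
$$
\Phi=\zeta+\Phi_1+\Phi_2+\cdots,\qquad K=e_0+K_2+K_4+\cdots,
$$
with $\hat H\Phi=\Phi K$. The series $K$ is scalar and symmetric, and its Weyl symbol at $h=0$ is the Taylor series of $e$. Coefficients of degree $k$ are bounded by $C_kd^{-C_k}$. After truncation at degree $2N$, every unit $\phi$ of size $s\le1$ satisfies
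$$
\|(\hat H\Phi-\Phi K)\phi\|\le C_Nd^{-C_N}s^N,\qquad \|\Phi\phi-\zeta\phi\|\le C_Nd^{-C_N}s^{1/2}. \tag{8}
$$
The constants do not depend on $q$.

*Proof.* Expand $\hat H=\sum H_k$. The coefficients are bounded independently of $q$. At degree $k$ we must solve
$$
(H_0-e_0)\Phi_k-\zeta K_k=-\sum_{j=1}^kH_j\Phi_{k-j}+\sum_{j=1}^{k-1}\Phi_{k-j}K_j .
$$
The component along $\zeta$ fixes $K_k$. The remainder fixes $\Phi_k\perp\zeta$ at the cost of a factor $1/d$.

The pair $(S^*,Z^*)$ obeys the same relations as $(S,Z)$, so some unitary $R$ conjugates one into the other. Choose its phase so that $R\zeta=\zeta$. Then $RH_kR^*=(-1)^kH_k$. Induction gives $R\Phi_k=(-1)^k\Phi_k$, and $K_k=0$ for odd $k$.

The series $B=\Phi^*\Phi$ is therefore even. Replacing $\Phi$ by $\Phi B^{-1/2}$ and $K$ by $B^{1/2}KB^{-1/2}$ makes $K=\Phi^*\hat H\Phi$ symmetric. At $h=0$ the construction is ordinary perturbation theory for $e$. Finally, Eq. (8) follows from the coefficient bounds, since the Taylor remainder of $e^{ix}$ is bounded by $|x|^{2N+1}$, and likewise for $\xi$. ∎

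To return to the chain, let $\chi$ be a unit vector with $Z\chi=e^{i(\theta-x_0)}\chi$. Define the sampling map
$$
(\mathcal S_{x_0}u)_j=\langle\chi,S^ju(x_0+jh)\rangle .
$$
Direct substitution gives $\mathcal S_{x_0}\hat H=H_{\beta,\theta}\mathcal S_{x_0}$. The vectors $S^{-j}\chi$, $0\le j<q$, are orthonormal. So, for fixed $\chi$,
$$
\int_0^{q|h|}\|\mathcal S_{x_0}u\|^2dx_0=\|u\|^2. \tag{9}
$$
In particular, the spectrum of $\hat H$ lies in $\operatorname{supp}\mu_\beta$.

**Lemma 2.** Suppose $0<q|h|\le1$, and let $u$ be a unit vector of size 1 with $\|(\hat H-E)u\|\le\tau/2$. Then $\mu_\beta([E-\tau,E+\tau])\ge ch^2/q^2$, with an absolute $c>0$.

*Proof.* Put $J=[E-\tau,E+\tau]$. Then $\|1_J(\hat H)u\|^2\ge3/4$. Expanding $\mathcal S_{x_0}u$ over sites and using Eq. (9) and the triangle inequality gives
$$
\|1_J(\hat H)u\|\le\sqrt{2\pi\mu_\beta(J)}\,\sum_j\ \sup_{0\le x_0\le q|h|}|u(x_0+jh)| .
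$$
The sum is at most $|h|^{-1}\|u\|_1+q\|u'\|_1$. By the Cauchy-Schwarz inequality with weight $1+|x|$, this is at most $Cq/|h|$. ∎

### B. An isolated Landau level

Fix $p/q$ and an isolated band. Constants may now depend on these data and on $\lambda$. The next lemma is a form of the Landau-level expansion of Ref. [10].

**Lemma 3.** There are $c>0$ and $f\neq0$ with the following property. For each $N\ge2$ there is a real polynomial $F(h)=e_0+fh+\cdots$ such that, for small $h>0$,
$$
\operatorname{supp}\mu_\beta\cap[F(h)-ch,F(h)+ch]\subset[F(h)-h^N,F(h)+h^N]. \tag{10}
$$
If $\beta=P/Q$ with $qP-pQ=1$, this window contains exactly one band.

*Proof.* **Quasimodes.** Put $x=\sqrt h\,y$. By Eq. (7), $K_2/h$ is a constant plus $\epsilon q^2(-\partial_y^2+\lambda^qy^2)$. It has simple, equally spaced eigenvalues $f_n$, with Hermite eigenfunctions $\phi_n$.

Apply Rayleigh-Schrödinger perturbation theory to $K$ to sufficiently high order, and then apply $\Phi$. This gives real polynomials $F_n=e_0+f_nh+\cdots$ and functions $u_n=\zeta\phi_n(y)+O(\sqrt h)$, each a polynomial times a Gaussian. By Taylor's formula, $(\hat H-F_n)u_n=O(h^{N+1})$ pointwise, with Gaussian decay in $y$.

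Fix $\theta$ and write $H=H_{\beta,\theta}$. The admissible $x_0$ form a coset of $(2\pi/q)\mathbb Z$. The corresponding cells
$$
\Lambda=\{j:-\pi/q\le x_0+jh<\pi/q\}
$$
partition $\mathbb Z$. Let $\psi_{n\Lambda}$ be the normalized restriction of $\mathcal S_{x_0}u_n$ to $\Lambda$. The vectors $(H-F_n)\psi_{n\Lambda}$ have norm $O(h^{N+1})$ and are supported within one site of $\Lambda$. Therefore, for every $v$,
$$
\sum_\Lambda|\langle\psi_{n\Lambda},(H-F_n)v\rangle|^2\le C_nh^{2N+2}\|v\|^2 . \tag{11}
$$

Choose $m\in\{0,1\}$ with $f_m\neq0$. Set $f=f_m$, $F=F_m$ and $c=(f_1-f_0)/3$. Let $\mathcal V$ be the spectral subspace of $H$ for $[F-ch,F+ch]$.

**A priori bound.** At $h=0$, Eq. (6) and the Cayley-Hamilton theorem give
$$
\Delta(H)=U^q+U^{-q}+\lambda^q(W^q+W^{-q}).
$$
The coefficients of $\Delta(H)$ in the monomials $U^aW^b$ are smooth in $\beta$, so the identity holds up to $O(h)$ in norm. Also $\Delta(e_0)=2\sigma(1+\lambda^q)$. Taking the expectation in $v\in\mathcal V$ yields
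$$
\mathcal E(v):=\|(U^q-\sigma)v\|^2+\|(W^q-\sigma)v\|^2+\|(H-e_0)v\|^2\le C_0h\|v\|^2 . \tag{12}
$$
Let $\mathcal E_\Lambda$ collect the terms of $\mathcal E$ that involve only sites of $\Lambda$.

**Completeness.** We claim that there is $n_0$ such that, for small $h$ and all phases and cells,
$$
\mathcal E_\Lambda(v)\le10C_0h\|v\|_\Lambda^2\quad\Longrightarrow\quad\sum_{n\le n_0}|\langle\psi_{n\Lambda},v\rangle|^2\ge0.9\|v\|_\Lambda^2 . \tag{13}
$$
Otherwise take counterexamples with $n_0\to\infty$, $h\to0$ and $\|v\|_\Lambda=1$, and set $v=0$ outside $\Lambda$. Form the step function $\tilde v(y)$ whose value on the interval of length $q\sqrt h$ starting at $(x_0+kqh)/\sqrt h$ is
$$
(q\sqrt h)^{-1/2}\sigma^k\sum_{0\le j<q}v_{j+kq}S^{-j}\chi .
$$
The first term of $\mathcal E_\Lambda$ bounds its difference quotient in $L^2$. The second bounds $\|y\tilde v\|$ and the jumps at the ends of the cell, because $|W^q-\sigma|\ge(2q/\pi)|x_0+jh|$ on $\Lambda$.

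By Rellich compactness, a subsequence converges in $L^2$. The third term forces the limit into the kernel of $\mathcal M(0,0)-e_0$. So the limit is $\zeta v_\infty$ with $\|v_\infty\|=1$, and $\langle\psi_{n\Lambda},v\rangle\to\langle\phi_n,v_\infty\rangle$ for each $n$. This contradicts the completeness of the $\phi_n$, and proves Eq. (13).

**Conclusion.** Let $v\in\mathcal V$. By Eq. (12), the cells violating the hypothesis of Eq. (13) carry at most a tenth of $\|v\|^2$. For $n\ne m$ with $n\le n_0$, apply Eq. (11) to $(H-F_n)^{-1}v$, whose norm is $O(1/h)\|v\|$. These $n$ contribute negligibly, so
$$
\sum_\Lambda|\langle\psi_{m\Lambda},v\rangle|^2\ge\tfrac12\|v\|^2\qquad(v\in\mathcal V). \tag{14}
$$
Applying Eq. (14) to $(H-F)v$ and using Eq. (11) gives $\|(H-F)v\|\le Ch^{N+1}\|v\|$. This proves Eq. (10).

If $qP-pQ=1$, then $h=2\pi/qQ$ and each cell is one period. Up to phases, the $\psi_{m\Lambda}$ are translates of a single vector. By Eq. (14), $\mathcal V$ contains at most one Bloch band. It contains at least one because $\psi_{m\Lambda}$ is a quasimode. ∎

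### C. A narrow band with nonzero drift

Let $Q\to\infty$ along the solutions of $qP-pQ=1$. We now apply Sec. III A **at the frequency $P/Q$**, to the band given by Lemma 3. The symbols $e,e_0,\epsilon,\Phi,K$ henceforth refer to this band, and $\beta=P/Q+h/2\pi$. Its gap satisfies $d\ge c/Q$, so the constants of Lemma 1 are powers of $Q$.

**Lemma 4.** The number $\epsilon$ decays faster than any power of $Q$. The Weyl symbol of $K$ is
$$
e(x,\xi)+Mh+h\,k_2+h\cdot(\text{terms of degree}\ge4), \tag{15}
$$
where $M\to f\ne0$, and $k_2$ has degree 2 and coefficients bounded uniformly in $Q$.

*Proof.* By Eq. (10), the bandwidth decays faster than any power of $Q$. The product in Eq. (7) therefore tends to 1 on the band. Since $Y$ attains the value 4, the claim on $\epsilon$ follows.

Truncate Lemma 1 at degree 6. Take $h=Q^{-B}$ or $2Q^{-B}$, with $B$ a large fixed integer. The exponents $C$ below do not depend on $B$. Use Lemma 3 with $N>3B$, and put $F_Q(h)=F(2\pi/qQ+h)$ and $X=\hat H-F_Q(h)$. Equation (10) gives $|e_0-F_Q(0)|\le h^3$ and
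$$
\|Xu\|\le h^3\|u\|+CQ^2\|X^3u\|\quad\text{for all }u. \tag{16}
$$

Let $\phi$ be one of the first five standard Hermite functions of $x/\sqrt h$. On any fixed span of Hermite functions, $K-F_Q=O(Q^Ch)$. Using Eq. (8) three times gives $\|X^3\Phi\phi\|\le Q^Ch^3$. Equations (16) and (8) then give $\|(K-F_Q)\phi\|\le Q^Ch^3$, that is,
$$
\Big\|h\Big(\frac{K_2}h-F_Q'(0)\Big)\phi+h^2\Big(\frac{K_4}{h^2}-\frac{F_Q''(0)}2\Big)\phi\Big\|\le Q^Ch^3 .
$$
In the variable $x/\sqrt h$, the two bracketed operators do not depend on $h$. Comparing the two values of $h$ shows that each sends $\phi$ to $O(Q^{C-B})$, which tends to zero.

A polynomial of degree at most 4 in the ladder operators is determined by its action on the first five Hermite functions. So all coefficients of both operators tend to zero. Finally, $F_Q'(0)\to f$ and $F_Q''(0)$ is bounded. ∎

### D. A stationary Landau level

**Proposition.** Let $J\subset\Sigma$ be an open interval and $N\ge2$. There are arbitrarily small $\tau>0$, with energies $E_*\in J$, such that
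$$
\mu([E_*-2\tau,E_*+2\tau])\ge\tau^{\frac12+\frac{10}{N-1}} . \tag{17}
$$

*Proof.* We have $\mu_{1/q}\to\mu_0$ weakly and $\mu_0(J)>0$, while each band has weight $1/q$. Hence $J$ contains a whole band for some odd $q$. Start Secs. III B and III C from this band, and truncate $K$ at degree $2N$.

**Scaling.** Put
$$
r=\lambda^{Q/2},\quad \xi=r\eta,\quad I=\tfrac12(x^2+\eta^2),\quad \Omega=2\epsilon Q^2r^2,\quad h=-\Omega s/M,
$$
with $s>0$. Inverting Eq. (7) gives $e-e_0=\epsilon Y+\sum_{k\ge2}c_k(\epsilon Y)^k$, where $|c_k|\le C_kQ^{2k}$. The Taylor coefficients of $Y/r^2$ in $(x,\eta)$ are bounded by powers of $Q$. By Lemma 4, the symbol of $(K-e_0)/\Omega$ is therefore
$$
I-s-\frac{Q^2}{24}(x^4+r^2\eta^4)+R_4+R_{\ge6}. \tag{18}
$$
Here $s$ has degree 2. The polynomial $R_4$ has degree 4 and bounded coefficients. All terms of $R_{\ge6}$ have degree at least 6 and coefficients $O(Q^{C_N})$.

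The effective Planck constant is $\hbar=|h|/r=\omega s$, where $\omega=2\epsilon Q^2r/|M|$. For large $Q$ we have $\omega\le r$, and $\omega$ is smaller than any power of $1/Q$. Choose the integer $n$ and parametrize $s$ by
$$
b=n+\frac12-\frac1\omega\in[1,2),\qquad s=\frac{\omega z}\kappa,\qquad \kappa=\frac{Q^2(1+r^2)}{16},\qquad \frac14\le z\le2 .
$$

**The level.** Consider the eigenstates $|n+k\rangle$ of $I$ with $|k|\le\omega^{-1/2}$. On them $(I-s)/\hbar=k+b$ and $I=s(1+O(\sqrt\omega))$. Up to relative errors $O(\sqrt\omega)$, the operators $x$ and $\eta$ act as Toeplitz matrices with symbols $\sqrt{2s}\cos\vartheta$ and $\pm\sqrt{2s}\sin\vartheta$. Since $s^2/\hbar=z/\kappa$, the matrix of $(K-e_0)/\Omega\hbar$ on these states is
$$
k+b+zT+D(z),\qquad T(\vartheta)=-\frac{8(\cos^4\vartheta+r^2\sin^4\vartheta)}{3(1+r^2)} . \tag{19}
$$
The Hermitian matrix $D(z)$ has bandwidth at most $2N$ and is a polynomial in $z$ of bounded degree. Its coefficients have norm $O(\sqrt\omega+Q^{-2}+Q^{C_N}\omega)=o(1)$.

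Extend Eq. (19) to all $k\in\mathbb Z$, padding $D$ with zeros. The symbol $T$ has mean $-1$. So $-i\partial_\vartheta+b+zT(\vartheta)$ has the simple eigenvalues $\mathbb Z+b-z$. It follows that Eq. (19) has a simple eigenvalue
$$
w(z)=b-z+o(1),
$$
separated from the others by at least $1/2$. Perturbation theory bounds $w'$ and $w''$ uniformly. The corresponding energy is
$$
E(z)=e_0+\Omega\hbar\,w(z)=e_0+\frac{\Omega\omega^2}\kappa\,z\,w(z).
$$
The maximum of $z(b-z)$ on $[\frac14,2]$ exceeds both endpoint values by at least $1/16$. Hence, for large $Q$, $E(z)$ has an interior maximum $E_*=E(z_*)\in J$, and
$$
|E(z)-E_*|\le(z-z_*)^2 . \tag{20}
$$

**Its weight.** The unit eigenvector of Eq. (19) obeys $|k||a_k|\le C\max_{|l-k|\le2N}|a_l|$. By iteration it decays exponentially in $|k|$, uniformly in $Q$ and $z$. Cut it off at $|k|\le\frac12\omega^{-1/2}$ and apply $\Phi$. The cutoff error is $O(e^{-c/\sqrt\omega})$. By Eq. (8), normalization gives a unit vector $u$ of size $2s$ with
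$$
\|(\hat H-E(z))u\|\le Q^{C_N}\omega^N\le\tau/2,\qquad \tau:=\omega^{N-1}.
$$

For $|z-z_*|\le\sqrt\tau$, Lemma 2 and Eq. (20) give $\mu_\beta([E_*-2\tau,E_*+2\tau])\ge ch^2/Q^2$. Now $|h|=r\omega^2z/\kappa$ and $r\ge\omega$. Integrating over these frequencies in Eq. (2) gives
$$
\mu([E_*-2\tau,E_*+2\tau])\ge cQ^{-8}\omega^9\sqrt\tau\ge\omega^{10}\sqrt\tau
$$
for large $Q$. This is Eq. (17). ∎

### E. Proof of Theorem 1

Let $\mathcal G_k$ be the set of $E\in\Sigma$ such that $\mu((E-\tau,E+\tau))>\tau^{1/2+1/k}$ for some $\tau<1/k$. It is open, and it is dense by the Proposition. By Baire's theorem, $\mathcal G=\bigcap_k\mathcal G_k$ is a dense $G_\delta$. The first half of Eq. (3) holds on it.

Equation (2) gives
$$
\gamma(E+i\tau)-\gamma(E)=\frac12\int\ln\Big(1+\frac{\tau^2}{(E-E')^2}\Big)d\mu(E')\ge\frac{\ln2}2\,\mu((E-\tau,E+\tau)).
$$
Suppose the second half of Eq. (3) failed at some $E\in\mathcal G$. We may take $a<1$. Since $\gamma$ grows logarithmically, $\gamma(E')-\gamma(E)\le C|E'-E|^a$ for all real $E'$. But $\gamma(E+i\tau)$ is the Poisson integral of $\gamma$, so the left side above is $O(\tau^a)$. This contradicts the first half.

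In particular, $\gamma$ vanishes on no subinterval of $\Sigma$. The open set $\{\gamma>0\}$ is therefore dense, and we intersect it with $\mathcal G$. ∎

## IV. EQUIVALENT HOPPING MODEL AND THE BAND CENTER

### A. Monomer-dimer representation

The operator $W'=-WU^*$ obeys the same commutation relation with $U$ as $W$ does. The phase-averaged diagonal element of $U^aW'^b$ is again $\delta_{a0}\delta_{b0}$. Since $H_{\beta,\theta}=(1-\lambda W')U+\text{H.c.}$, comparing moments shows that $\mu_\beta$ is also the DOS of a chain with no potential and hoppings
$$
t_j=e^{g(T^j\theta)},\qquad T\theta=\theta+2\pi\beta,\qquad g(\theta)=\ln|1-\lambda e^{i\theta}|=-\sum_{k\ge1}\frac{\lambda^k}k\cos k\theta .
$$
This is a version of the chiral gauge [11]. It shows that $\mu$ is even.

Write $\langle\cdot\rangle$ for the average over the circle, and put $y=e^{-\ell}$. Expanding the determinant of the finite chain gives [12]
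$$
\gamma_\beta(iy)=\lim_{L\to\infty}\frac1L\Big\langle\ln\sum_{\mathfrak m}y^{L-2|\mathfrak m|}\prod_{j\in\mathfrak m}t_j^2\Big\rangle, \tag{21}
$$
where $\mathfrak m$ runs over sets of disjoint bonds. We shall prove
$$
\lim_{\ell\to\infty}\ell\,\gamma(ie^{-\ell})=A. \tag{22}
$$

### B. Lower bound

Let $\beta=p/q+\delta$ with $q$ even, and put $\phi=q\theta/2$. Since $p$ is odd, $T$ shifts $\phi$ by $\pi+\pi q\delta$ modulo $2\pi$.

Let $D=\{\cos\phi<0\}$. Occupy bond $j$ when $T^j\theta\in D$ and $T^{j+1}\theta\notin D$. These bonds are disjoint, and for small $\delta$ they leave a mean fraction $q|\delta|$ of the sites uncovered. The Fourier series of $\operatorname{sgn}\cos\phi$ gives
$$
2\langle g1_D\rangle=\frac4{\pi q}\mathrm{Ti}_2(\lambda^{q/2})=:\Gamma_q .
$$
Keeping only this term of Eq. (21), and using $g\in L^2$, we find
$$
\gamma_\beta(iy)\ge\Gamma_q-q|\delta|\ell-C\sqrt{q|\delta|}.
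$$
The window $|\delta|\le\Gamma_q/q\ell$ thus contributes at least $(\Gamma_q^2/q+o(1))/\ell$ to Eq. (2). Any finite number of these windows are disjoint for large $\ell$, and $\gamma_\beta\ge0$ elsewhere. Hence
$$
\liminf\ell\,\gamma(iy)\ge\sum_{q\text{ even}}\varphi(q)\Gamma_q^2/q=A .
$$

### C. Upper bound

For a bounded real function $u(\theta)$, let $\rho=g+u+u\circ T$. Write $u_j,\rho_j$ for the values at $T^j\theta$. Then $t_j^2=e^{2\rho_j-2u_j-2u_{j+1}}$. A set of disjoint bonds is determined by its uncovered sites, so the sum in Eq. (21) is at most
$$
\prod_je^{-2u_j}\,e^{2\max(\rho_j,0)}\,(1+ye^{2u_j}).
$$
Since $\langle\rho\rangle=2\langle u\rangle$, we obtain
$$
\gamma_\beta(iy)\le\|g+u+u\circ T\|_1+ye^{2\|u\|_\infty}. \tag{23}
$$

We call the first term the cost. Fix a large $m$, and split $g$ into the harmonics $k\le m$ and $k>m$. We treat the two parts with functions bounded by $B_1+O_m(1)$ and $B_2$ respectively, where
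$$
B_1=(\tfrac12-2m^{-1/6})\ell,\qquad B_2=m^{-1/6}\ell .
$$
The total cost is at most the sum of the two costs, and the last term of Eq. (23) is $o(1/\ell)$.

**High harmonics.** Let $X_k=(k|1+e^{2\pi ik\beta}|)^{-1}$. The set of $\beta$ with $X_k>z$ has measure at most $1/2kz$. Keep the harmonic $k>m$ if $X_k\le B_2k^{-2/3}$. A discarded harmonic costs at most $1/k$. Integrated over $\beta$, the discarded ones cost at most $\sum_{k>m}k^{-4/3}/2B_2$.

Let $\tilde g$ be the sum of the kept harmonics. By the Hausdorff-Young inequality, $\|\tilde g\|_4\le C$. Solve $v+v\circ T=-\tilde g$ by Fourier series, so that $\|v\|_2^2\le\sum_{\rm kept}X_k^2<\infty$. Take $u$ to be $v$ clipped to $[-B_2,B_2]$.

The difference $v-u$ is an odd 1-Lipschitz function of $v$. Hence $|\tilde g+u+u\circ T|\le|\tilde g|$. The left side also vanishes outside a set of measure $2\|v\|_2^2/B_2^2$. By Hölder's inequality, the cost is at most
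$$
C(\|v\|_2/B_2)^{3/2}\le C\sum_{\rm kept}(X_k/B_2)^{3/2}.
$$
The distribution bound on $X_k$ shows that the $k$th term has $\beta$-integral at most $Ck^{-4/3}/B_2$. Altogether, the high harmonics cost at most $Cm^{-1/6}/\ell$.

**Low harmonics.** For $k\le m$, the denominator $1+e^{2\pi ik\beta}$ vanishes only when $\beta=p/q$ with $q$ even and $k$ is an odd multiple of $q/2$. Choose $R=R(m)$ large. If $\beta$ is farther than $R/\ell$ from these finitely many points, the exact Fourier solution is bounded by $B_1$ and the cost is zero.

Otherwise $\beta=p/q+z/\ell$ with $|z|\le R$. The nonresonant harmonics are removed exactly by a function bounded by $O_m(1)$. The resonant ones sum to $f'(\phi)$, where
$$
f(\phi)=-\frac2q\sum_{j\text{ odd},\ jq/2\le m}\frac{\lambda^{jq/2}}{j^2}\sin j\phi .
$$
For $z\neq0$, put $\varepsilon=\pi qz/\ell$ and $a=|\varepsilon|B_1$. Note that $a$ does not depend on $\ell$. Let $f_a$ be $f$ clipped to $[-a,a]$, and take $u=f_a(\phi)/\varepsilon$. Since $f_a(\phi+\pi)=-f_a(\phi)$,
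$$
u+u\circ T=\frac{f_a(\phi)-f_a(\phi+\varepsilon)}\varepsilon\longrightarrow-f'1_{\{|f|<a\}}
$$
boundedly and almost everywhere as $\ell\to\infty$. The cost tends to $\langle|f'|1_{\{|f|>a\}}\rangle$. Its integral over $z$ is at most $2\ell\langle|ff'|\rangle/\pi qB_1$. By dominated convergence,
$$
\limsup_{\ell\to\infty}\ell\,\gamma(iy)\le Cm^{-1/6}+\frac{4}{1-4m^{-1/6}}\sum_{q\text{ even}}\frac{\varphi(q)}{\pi q}\langle|ff'|\rangle .
$$

Since $\langle|ff'|\rangle\le C/q^2$ uniformly in $m$, we may let $m\to\infty$ term by term. In the limit,
$$
f'=-\frac1q\ln\left|\frac{1+\lambda^{q/2}e^{i\phi}}{1-\lambda^{q/2}e^{i\phi}}\right|,
$$
which has the sign of $-\cos\phi$. So $|f|$ runs monotonically between $0$ and $(2/q)\mathrm{Ti}_2(\lambda^{q/2})$ four times per period. Therefore $\langle|ff'|\rangle=4\,\mathrm{Ti}_2(\lambda^{q/2})^2/\pi q^2$, and the upper bound equals $A$. This proves Eq. (22).

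### D. Proof of Theorem 2

Equation (22) and monotone convergence give $\gamma(0)=0$. The function $\gamma(ie^{-\ell})=\frac12\int\ln(E^2+e^{-2\ell})\,d\mu$ is convex in $\ell$. We may therefore differentiate its asymptotics, by taking difference quotients between $\ell$ and $(1\pm\varepsilon)\ell$ and letting $\varepsilon\to0$. This gives
$$
\mathcal P(y):=\int\frac{y^2}{E^2+y^2}\,d\mu(E)=\frac{A+o(1)}{\ell^2}.
$$
The first half of Eq. (5) follows from
$$
\mathcal P(y/\ell^2)-\ell^{-4}\le\mu([-y,y])\le(1+\ell^{-4})\,\mathcal P(y\ell^2).
$$

Because $\mu$ is even,
$$
\gamma(iE)-\gamma(E)=\frac12\int\ln\frac{E^2+E'^2}{|E^2-E'^2|}\,d\mu(E')\ge0 .
$$
Together with Eq. (22), this gives the inequality in Eq. (5).

The mean of the logarithm over $E\in[0,y]$ is at most $Cy^2/(y^2+E'^2)$. So the mean of $\gamma(iE)-\gamma(E)$ is $O(\ell^{-2})$. By Markov's inequality, this difference exceeds $|\ln E|^{-3/2}$ on at most a fraction $O(\ell^{-1/2})$ of $[y/2,y]$. These exceptional energies have density zero at $0$, and asymptotic equality holds outside them. ∎

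## V. CONCLUSIONS

Reference [1] linked two non-analytic points of the Lyapunov exponent in the localized phase to two divergences of the DOS. We have proved that, in the same family of potentials, both phenomena become dense in the spectrum for $1<\nu<2$, at every coupling. Singularities of $\gamma$ therefore need not divide the spectrum into intervals with different localization modes. At the band center, the resonances at all even denominators add up to a Dyson singularity with the amplitude in Eq. (4).

For $V=2$, $\mu$ is also the spectral measure of the adjacency operator of the discrete Heisenberg group [16], so both theorems apply to that operator.

We have not shown that the exponent $1/2$ is optimal away from $E=0$, nor that the exceptional set in Theorem 2 can be removed. The regime $\nu>2$, where the chain is no longer locally of AAH type, is not covered.
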